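\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\let\Im\undefined \DeclareMathOperator{\Im}{Im}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
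\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\title{A short proof of the reflection theorem for cubic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Dorney extended the Ohno--Nakagawa identity between class numbers of binary
cubic forms to every number field and every trace condition at $3$. The hard
part of his proof is local: two functions that count orders in cubic algebras
must be shown to be Fourier transforms of one another. We give a short proof of
the full theorem. We check the local identity at totally ramified cubic fields,
where the orders to be counted are simply all the sublattices of a given index
in one lattice. At primes dividing $3$, an uncertainty principle then supplies
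every remaining case. At the other primes it leaves just one value to check.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

The oldest result linking the discriminants $D$ and $-3D$ is Scholz's comparison
\cite{Scholz} of the $3$-ranks of quadratic class groups. Ohno \cite{Ohno}
conjectured an exact refinement, and Nakagawa \cite{Nakagawa} proved it. Let
$h(D)$ be the weighted number of classes of integral binary cubic forms of
discriminant $D$, and let $h_3(D)$ count those classes whose middle coefficients
are divisible by $3$. The \emph{Ohno--Nakagawa (O-N) theorem} says that
$h_3(-27D)$ equals $3h(D)$ for $D>0$ and $h(D)$ for $D<0$. Further proofs over
$\ZZ$ appear in \cite{Gao,ORemarkable}. Dioses \cite{Dioses} conjectured an
extension to number fields. O'Dorney \cite{OReflection,OComposed} proved a
stronger statement, which keeps track of the Steinitz class and allows any
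divisor of $3$ in place of $1$ and $3$. That statement is our subject.

\subsection{Methods}

As in \cite{OReflection}, there is a global step and a local step. The global
step, Poisson summation on Galois cohomology, is O'Dorney's, building on a remark
of Calegari \cite[Remark 1.6]{CRT}. We derive the case we need in a few lines
from the Greenberg--Wiles formula.

The simplification is in the local step. At primes dividing $3$, the proof in
\cite{OReflection} constructs a Shafarevich basis of the local cohomology,
filters it by level spaces, and finds their sizes and orthogonal complements. It
then enumerates the traced orders in cubic algebras of all five splitting types,
either by generating functions or by families lying in three zones. The
remaining primes get a separate argument. We replace all of this by three
observations.
\begin{itemize}
\item In a totally ramified cubic field, the condition that a lattice of given
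  index be a ring is \emph{linear}, just like the trace condition. So the orders
  are easy to count.
\item At a ramified character, the Fourier transform of the order count is
  visibly the same geometric sum.
\item The difference of the two sides is therefore supported on the unramified
  classes, and by symmetry so is its Fourier transform. At a prime dividing $3$,
  no nonzero function is this concentrated. At other primes, such a function
  vanishes as soon as it vanishes at $0$.
\end{itemize}

Several ingredients are old. Writing a cubic form in terms of a cube in a
quadratic algebra goes back to Eisenstein (see \cite{Bhargava}), and character
sums over quadratic orders drive the proofs in \cite{Nakagawa,Gao,ORemarkable}.
Lemma \ref{lem:Kummer}(b) is the local form of a theorem of Hasse \cite{Hasse}.
The formula of Lemma \ref{lem:ram} is obtained differently in \cite{OReflection},
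and in \cite{DW} when there is no trace condition. The idea of evaluating at $0$
by means of multiplicatively closed lattices (Lemma \ref{lem:zero}) comes from
O'Dorney's proof of the tame case. The uncertainty principle we use is an
elementary instance of the one for finite groups (compare \cite{DS});
Beuzart-Plessis \cite{BP} uses a different one in a similar way to prove an
identity of orbital integrals.

We assume no result from the literature on O-N. We quote the parametrization of
cubic rings by index forms, local class field theory and duality, and the
Greenberg--Wiles formula, all of which \cite{OReflection} also uses.

\subsection{Results}

Let $K$ be a number field, $\fa$ a fractional ideal, and $\ft$ an integral ideal
dividing $3$. The group $\G_\fa=\SL(\OO_K\oplus\fa)$ acts by substitution on
\[
  \V_{\fa,\ft}=\{f_0x^3+f_1x^2y+f_2xy^2+f_3y^3 :
  f_0\in\fa,\ f_1\in\ft,\ f_2\in\ft\fa^{-1},\ f_3\in\fa^{-2}\}.
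\]
For $D\in K^\times$, put
\[
  h_{\fa,\ft}(D)=\sum_{\substack{f\in\G_\fa\backslash\V_{\fa,\ft}\\ \disc f=D}}
  \frac{1}{\size{\Stab_{\G_\fa}f}}.
\]

\begin{thm}[\textbf{O-N for traced cubic rings}; O'Dorney]\label{thm:main}
Let $r$ be the number of infinite places of $K$ at which $D$ is a square. Then
\[
  h_{\fa\ft^{-3},\,3\ft^{-1}}(-27D)=\frac{3^{r}}{N_{K/\QQ}(\ft)}\,h_{\fa,\ft}(D).
\]
\end{thm}

The case $K=\QQ$, $\fa=\ft=(1)$ is the O-N theorem. The orbits counted by
$h_{\fa,\ft}(D)$ correspond to oriented cubic rings of discriminant $(\fa,D)$
with all traces in $\ft$. Forgetting the orientation halves both weighted
counts, so the same identity holds for rings.

\begin{rem}
In \cite{OReflection} the constant is printed on the other side of the equation.
The case $K=\QQ$ shows that this is a misprint, and we follow the corrected
statement \cite[Theorem 1.3]{OComposed}. That paper's reflection theorems for
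quadratic forms and for quartic rings are separate results, not treated here.
\end{rem}

\subsection{Outline of the paper}

Sections \ref{sec:notation} and \ref{sec:coho} fix notation and state the
standard facts that we use. Section \ref{sec:global} states the local theorem and
deduces Theorem \ref{thm:main} from it. Section \ref{sec:local} proves the local
theorem.

\section{Notation}\label{sec:notation}

All algebras over fields are \'etale, and lattices have full rank. A \emph{local
field} is a finite extension $K$ of some $\QQ_p$. It has ring of integers $\OO$,
maximal ideal $\fp=(\pi)$, valuation $v$, and residue field of order $q$. We put
$e=v(3)$.

The \emph{exponent} of an order over $\OO$ is the valuation of its discriminant,
and $d_L$ is the exponent of the maximal order $\OO_L$ of an algebra $L$. Let
$0\le t\le e$. An order is \emph{$t$-traced} if all its traces lie in $\fp^t$. A
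binary cubic form is \emph{$t$-traced} if it is integral and its two middle
coefficients lie in $\fp^t$.

\section{Galois cohomology and cubic algebras}\label{sec:coho}

\subsection{Cubic algebras and their index forms}

Let $K$ be a field of characteristic $0$. For $D\in K^\times$, let $M_D$ be
$\ZZ/3\ZZ$ with Galois action given by the quadratic character of $K[\sqrt D]$. A
class $\alpha\in H^1(K,M_D)$ is a torsor under $M_D$. In particular it is a Galois
set of three elements, and so it defines a cubic algebra $L_\alpha$. The
permutation $x\mapsto\pm x+b$ of $\ZZ/3\ZZ$ has sign $\pm1$, so $L_\alpha$ has
discriminant $D$ modulo squares. Also $L_0=K\times K[\sqrt D]$ and
$L_{-\alpha}\cong L_\alpha$.

We write $M=M_D$ and $M'=M_{-3D}=M_{-27D}$. These are Tate duals, because
$\mu_3\cong M_{-3}$. Isomorphisms between modules of order $3$ are unique up to
sign. The signs will not matter, as our functions on $H^1$ are all even.

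The \emph{index form} of a cubic algebra $L$ is the cubic map
\[
  \Phi_L:L/K\to\textstyle\bigwedge^2(L/K),\qquad \xi\mapsto\xi\wedge\xi^2.
\]
Over $\bar K$ it is a Vandermonde determinant, so its three zero lines form the
Galois set of $L$. Conversely, any cubic map $W\to\bigwedge^2W$ on a plane whose
zero lines form this Galois set is isomorphic to $\Phi_L$. Indeed, an equivariant
matching of the zeros extends to a unique, hence $K$-rational, isomorphism of
projective lines, and the remaining scalar is absorbed by rescaling $W$.

Now let $K$ be local. A lattice $\Lambda\subset L/K$ with basis $\xi,\eta$ gives
a binary cubic form $f_\Lambda$ by
$\Phi_L(x\xi+y\eta)=f_\Lambda(x,y)\,\xi\wedge\eta$.

\begin{thm}[\textbf{Levi, Delone--Faddeev}; see {\cite[\S2]{GL}}]\label{thm:DF}
The map $R\mapsto\Lambda=R/\OO$ is a bijection from the orders of $L$ to the
lattices for which $f_\Lambda$ is integral. We have $\disc R=\disc f_\Lambda$, and
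$\tr R$ is generated by $3$ and the middle coefficients of $f_\Lambda$. Thus $R$ is
$t$-traced if and only if $f_\Lambda$ is.
\end{thm}

\subsection{Duality}

Over a local field, the Tate pairing
$\langle\ ,\ \rangle:H^1(K,M)\times H^1(K,M')\to\CC^\times$ is perfect. Write
$H^1_\ur$ for the subgroup of classes that are trivial on inertia, and call the
other classes \emph{ramified}. We have \cite[\S\S7.2--7.3]{NSW}
\begin{equation}\label{eq:sizes}
  \size{H^1(K,M)}=q^e\,\size{H^0(K,M)}\,\size{H^0(K,M')},\qquad
  \size{H^1_\ur(K,M)}=\size{H^0(K,M)}.
\end{equation}
The Fourier transform of a function $\phi$ on $H^1(K,M)$ is
\[
  \hat\phi(\beta)=\frac{1}{\size{H^0(K,M)}}\sum_{\alpha\in H^1(K,M)}
  \phi(\alpha)\langle\alpha,\beta\rangle ,
\]
and likewise with $M$ and $M'$ exchanged. By \eqref{eq:sizes}, transforming an
even function twice multiplies it by $q^e$. We use the same definition over
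$\mathbb{R}$ and $\CC$, where both groups $H^1$ are zero.

\begin{thm}[\textbf{Greenberg--Wiles}; see {\cite[Theorem 8.7.9]{NSW}}]
\label{thm:GW}
Let $K$ be a number field. For each place $v$ let $X_v\subseteq H^1(K_v,M)$ be a
subgroup, equal to $H^1_\ur$ for almost all $v$. Let $\Sel(X)\subseteq H^1(K,M)$
and $\Sel(X^\perp)\subseteq H^1(K,M')$ consist of the classes that lie in $X_v$,
respectively $X_v^\perp$, at every $v$. These groups are finite, and
\[
  \frac{\size{\Sel(X)}}{\size{H^0(K,M)}}
  =\frac{\size{\Sel(X^\perp)}}{\size{H^0(K,M')}}
  \prod_v\frac{\size{X_v}}{\size{H^0(K_v,M)}}.
\]
\end{thm}

\section{From local to global reflection}\label{sec:global}

\begin{thm}[\textbf{local cubic O-N}]\label{thm:local}
Let $K$ be a local field and $D\in K^\times$. Let $d$ and $t$ be integers with
$d\equiv v(D)\bmod 2$ and $0\le t\le e$, and put
\[
  d'=d+3e-6t,\qquad t'=e-t.
\]
For $\alpha\in H^1(K,M)$, let $g(\alpha)$ be the number of $t$-traced orders of
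exponent $d$ in $L_\alpha$. For $\beta\in H^1(K,M')$, let $g'(\beta)$ be the number
of $t'$-traced orders of exponent $d'$ in $L_\beta$. Then
\[
  \hat g=q^t g'.
\]
\end{thm}

The hypotheses are symmetric: replacing $(D,d,t)$ by $(-3D,d',t')$ exchanges $g$
and $g'$.

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:local}]
At a finite place $v$, let $g_v$ and $g'_v$ be the functions above for
$d=v(D\fa^2)$ and $t=v(\ft)$. We first show that
\begin{equation}\label{eq:localize}
  h_{\fa,\ft}(D)=\frac{1}{\size{H^0(K,M)}}\sum_{\alpha\in H^1(K,M)}\
  \prod_{v\nmid\infty}g_v(\alpha_v).
\end{equation}
Classically, $\SL_2(\bar K)$ is transitive on the forms of discriminant $D$, with
stabilizers of order $3$ that permute the zeros cyclically. The stabilizer of
$x^2y-\frac D4y^3$ is therefore $M$, and its zeros form the trivial torsor. Since
$H^1(K,\SL_2)$ is trivial, the $\SL_2(K)$-orbits correspond to the classes
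$\alpha\in H^1(K,M)$. A form $f$ in the orbit $\alpha$ has stabilizer $H^0(K,M)$,
and its zeros form the torsor $\alpha$. So $f$, viewed as a map
$K^2\to\bigwedge^2K^2=K$, is isomorphic to $\Phi_{L_\alpha}$.

By Steinitz's theorem, the $\SL_2(K)$-translates of $\OO_K\oplus\fa$ are all the
lattices $\Lambda$ with $\bigwedge^2\Lambda=\fa$. Call such a lattice
\emph{admissible} if $f_{\Lambda_v}$ is $v(\ft)$-traced for every finite $v$. The
$\G_\fa$-orbits in $\V_{\fa,\ft}$ that are rationally equivalent to $f$ correspond
to the $H^0(K,M)$-orbits of admissible lattices, with the same stabilizers. Their
total weight is thus the number of admissible lattices divided by
$\size{H^0(K,M)}$. The condition $\bigwedge^2\Lambda=\fa$ says that
$v(\disc f_{\Lambda_v})=v(D\fa^2)$ for all $v$. So Theorem \ref{thm:DF} leaves
$g_v(\alpha_v)$ choices for $\Lambda_v$, and for almost all $v$ the only choice is
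$\OO_v^2$. This proves \eqref{eq:localize}. The same formula, with $M'$ and
$g'_v$, gives $h_{\fa\ft^{-3},3\ft^{-1}}(-27D)$.

Next, let $\phi_v$ be even functions on the groups $H^1(K_v,M)$, almost all equal
to $\one_{H^1_\ur}$. Then
\begin{equation}\label{eq:Poisson}
  \frac{1}{\size{H^0(K,M)}}\sum_{\alpha\in H^1(K,M)}\prod_v\phi_v(\alpha_v)
  =\frac{1}{\size{H^0(K,M')}}\sum_{\beta\in H^1(K,M')}\prod_v\hat\phi_v(\beta_v).
\end{equation}
If each $\phi_v$ is the indicator function of a subgroup, this is Theorem
\ref{thm:GW}. The general case follows by multilinearity, since the indicators of
the subgroups $\{0,\alpha,-\alpha\}$ span the even functions.

Take $\phi_v=g_v$ at the finite places. This is allowed, since
$g_v=\one_{H^1_\ur}$ when $v\nmid 6$ and $d=0$. Theorem \ref{thm:local} gives
$\hat\phi_v=q_v^{v(\ft)}g'_v$. At the infinite places take $\phi_v=1$, so that
$\hat\phi_v$ is $1/3$ if $D$ is a square in $K_v$ and is $1$ otherwise. Now
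\eqref{eq:Poisson} reads
\[
  h_{\fa,\ft}(D)=3^{-r}N_{K/\QQ}(\ft)\,h_{\fa\ft^{-3},3\ft^{-1}}(-27D).\qedhere
\]
\end{proof}

\section{Local cubic Ohno--Nakagawa}\label{sec:local}

We keep the notation of Theorem \ref{thm:local}. Put $\sigma(m)=1+q+\dots+q^m$,
with $\sigma(m)=0$ for $m<0$. This is the number of sublattices of colength $m$ in
a lattice of rank $2$.

\subsection{Orders in a totally ramified field}

\begin{lem}\label{lem:ram}
Let $L$ be a totally ramified cubic field with $d_L\equiv d\bmod 2$. The number of
$t$-traced orders of exponent $d$ in $L$ is
\[
  \sigma\left(\min\left\{\floor{\frac{d-d_L}{6}},\ \floor{\frac d3}-t\right\}\right).
\]
\end{lem}

\begin{proof}
Write $d=d_L+2n$. We may assume $n\ge0$, and we are counting orders of colength $n$
in $\OO_L$. Let $\fP$ be the maximal ideal of $\OO_L$ and $v_L$ the normalized
valuation of $L$.

Let $R$ be any lattice of colength $n$ in $\OO_L$ that contains $1$. In each nonzero
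residue class modulo $3$, take the least valuation attained on $R$. Call these
valuations $a<b$, attained by $x,y\in R$. The valuations of $1,x,y$ are distinct
modulo $3$, so the valuation of a $K$-linear combination of them is the least
valuation of its terms. It follows that $1,x,y$ is a basis of $R$, that
$R\supseteq\fP^b$, and that $a+b=3n+3$. Thus $xy$ and $y^2$ lie in $R$. Since
$2a\equiv b\bmod 3$, we get
\[
  R\text{ is a ring}\iff x^2\in R\iff 2a\ge b\iff a\ge n+1
  \iff R\subseteq\OO+\fP^{n+1}.
\]
So the orders we want are \emph{all} the lattices of colength $n$ in $\OO_L$ that lie
between $\OO$ and
\[
  A=\{u\in\OO+\fP^{n+1}:\tr u\in\fp^t\}.
\]
The colength of $\OO+\fP^{n+1}$ in $\OO_L$ is $n-\floor{n/3}$. The different of $L$
is $\fP^{d_L}$, so $\tr\fP^{n+1}=\fp^s$ with $s=\floor{(n+1+d_L)/3}$. Hence $A$ has
colength $\max\{0,t-s\}$ in $\OO+\fP^{n+1}$. Counting sublattices of $A/\OO$, we find
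\[
  \sigma\bigl(\min\{\floor{n/3},\ \floor{n/3}+s-t\}\bigr)
\]
orders.

If $d_L\equiv0$ or $1\bmod3$, then $\floor{n/3}+s=\floor{(2n+d_L)/3}=\floor{d/3}$, as
one sees by trying $n=0,1,2$. This gives the stated formula. Otherwise, compute the
different from an Eisenstein polynomial $X^3+c_1X^2+c_2X+c_3$ with root $\varpi$:
\[
  d_L=v_L(3\varpi^2+2c_1\varpi+c_2)=\min\{3e+2,\ 3v(2c_1)+1,\ 3v(c_2)\}.
\]
So $d_L\equiv 2\bmod 3$ forces $d_L=3e+2>3t$. Then the minimum just found and the one
in the lemma both equal $\floor{n/3}$.
\end{proof}

\subsection{The Fourier transform as a character sum}

Let $T=K[\sqrt{-3D}]$, a quadratic algebra with norm $N$ and conjugation
$\gamma\mapsto\bar\gamma$. Write $\OO_T=\OO[\omega]$, and define a linear map
$\Im:T\to K$ by $\Im\gamma=(\gamma-\bar\gamma)/(\omega-\bar\omega)$. The orders of $T$
are $S_j=\OO[\pi^j\omega]$ for $j\ge0$. Put $G=T^\times/K^\times$, fix a Haar measure
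on $G$, and let $U_j\subseteq G$ be the image of $S_j^\times$.

\begin{lem}\label{lem:Kummer}
We can identify $H^1(K,M)$ with $G/G^3$, and $H^1(K,M')$ with its group of characters,
so that the Tate pairing becomes evaluation. Moreover:
\begin{enumerate}[$($a$)$]
\item For $\delta\in T^\times$, the Galois set of $L_\delta$ is the set of zero lines
  of the cubic form $\xi\mapsto\Im(\delta\xi^3)$ on $T$.
\item If $\chi\in H^1(K,M')$ is ramified, then $L=L_\chi$ is a totally ramified field,
  $d_L=d_T+2c$ for an integer $c\ge1$, and $\chi$ is trivial on $U_i$ exactly when
  $i\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
The induced module $\Ind_{T/K}\mu_3$ is the direct sum of the diagonal $\mu_3$ and $M$.
By Shapiro's lemma and Kummer theory, $H^1(K,M)$ is therefore the cokernel $G/G^3$ of
$K^\times/K^{\times3}\to T^\times/T^{\times3}$. Dually, $H^1(K,M')$ is the annihilator of
$K^\times$ in $H^1(T,\ZZ/3\ZZ)$. Local class field theory identifies the latter group with
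the characters of $T^\times/T^{\times3}$, and the pairing with evaluation
\cite[\S7.2]{NSW}.

(a) The torsor of $\delta^{-1}$ is the set of cube roots of $\delta^{-1}$ in
$T\otimes\bar K$, modulo the diagonal $\mu_3$. These roots span the three lines on which
$\delta\xi^3$ is a scalar. Finally, $L_{\delta^{-1}}\cong L_\delta$.

(b) Inertia fixes no point of the torsor, so it acts transitively. Hence $L$ is totally
ramified. As the image of inertia has order divisible by $3$, the character $\chi$ of
$T^\times$ has conductor $\ff\ne\OO_T$. The permutation representation of $L$ is
$1\oplus\Ind_{T/K}\chi$, so the formula for the conductor of an induced representation
\cite[Ch.~VI, \S2]{Serre} gives $d_L=d_T+v(N\ff)$. The ideal $\ff$ is stable under
conjugation, because $\chi(\bar\gamma)=\chi(\gamma)^{-1}$. Its norm has even valuation,
because $L$ and $T$ have the same discriminant modulo squares. Thus $\ff=\pi^c\OO_T$ with
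$c\ge1$. The last claim follows from $S_i^\times=\OO^\times(1+\pi^i\OO_T)$ for $i\ge1$.
\end{proof}

\begin{lem}\label{lem:sum}
For $j\ge0$, put $\rho_j=\min\{j+t',\,3j+d_T\}$, and let $Y_j$ be the image in $G$ of
\[
  \{\gamma\in\fp^{-\rho_j}+\OO_T:\ 2v(N\gamma)+6j+d_T+3e=d\}.
\]
Then for every character $\chi$ of $G/G^3$,
\begin{equation}\label{eq:sum}
  \hat g(\chi)=q^e\sum_{j\ge0}\frac{1}{\vol U_j}\int_{Y_j}\chi .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:Kummer}(a), we may identify $L_\delta/K$ with $T$ so that the index form
is proportional to $\Im(\delta\xi^3)$. Scaling a lattice $\Lambda$ by $\lambda\in K^\times$
scales $f_\Lambda$ by $\lambda$ and its discriminant by $\lambda^4$. So by Theorem
\ref{thm:DF}, $g(\delta)$ is the number of lattices $\Lambda\subset T$, up to $K^\times$,
such that some scalar multiple of $f_\Lambda$ is $t$-traced with discriminant of
valuation $d$.

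Every lattice in $T$ has the form $wS_j$. Indeed, choose $w\in\Lambda$ with $v(Nw)$ least.
Then $w^{-1}\Lambda$ has a basis $1,z$ with $N(z),N(1+z)\in\OO$, so it is an order. Here
$S_j$ is the multiplier ring of $\Lambda$, so lattices up to $K^\times$ correspond to pairs
$j\ge0$, $w\in G/U_j$. Put $z=\pi^j\omega$. In the basis $w,wz$, the nonzero multiples of
$f_\Lambda$ are the forms
\[
  F_\gamma=\Im\bigl(\gamma(x+yz)^3\bigr)=a_0x^3+3a_1x^2y+3a_2xy^2+a_3y^3,
  \qquad a_k=\Im(\gamma z^k),
\]
with $\gamma\in K^\times\delta w^3$. The discriminant of $F_\gamma$ is
$-27N(\gamma)^2(z-\bar z)^6/(\omega-\bar\omega)^4$, which has valuation
$3e+2v(N\gamma)+6j+d_T$.

Write $z^2=\tau z-\nu$ with $\tau,\nu\in\OO$. Then
\[
  a_2=\tau a_1-\nu a_0,\qquad a_3=(\tau^2-4\nu)a_1+3\nu a_1-\tau\nu a_0 .
\]
So $F_\gamma$ is $t$-traced if and only if $a_0\in\OO$, $3a_1\in\fp^t$, and
$(\tau^2-4\nu)a_1\in\OO$. Since $v(\tau^2-4\nu)=2j+d_T$, the last two conditions say that
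$\pi^{-j}a_1\in\fp^{-\rho_j}$. But $\gamma=\pi^{-j}a_1-a_0\bar\omega$, so $F_\gamma$ is
$t$-traced exactly when $\gamma\in\fp^{-\rho_j}+\OO_T$. We conclude that
\[
  g(\delta)=\sum_{j\ge0}\frac{\vol\{w\in G:\delta w^3\in Y_j\}}{\vol U_j}.
\]
Cubing on the one-dimensional group $G$ multiplies Haar measure locally by
$\size{3}=q^{-e}$, and its kernel is $\mu_3(T)/\mu_3(K)=H^0(K,M)$. So the numerator is
$q^e\size{H^0(K,M)}\vol(Y_j\cap\delta G^3)$. Multiply by $\chi(\delta)/\size{H^0(K,M)}$ and
sum over $\delta\in G/G^3$.
\end{proof}

\subsection{Two evaluations}

\begin{lem}\label{lem:ramified}
If $\chi\in H^1(K,M')$ is ramified, then $\hat g(\chi)=q^tg'(\chi)$.
\end{lem}

\begin{proof}
Let $L=L_\chi$ and $d_L=d_T+2c$, as in Lemma \ref{lem:Kummer}(b). We have
\[
  \fp^{-\rho_j}+\OO_T=\OO_T\ \sqcup\bigsqcup_{1\le i\le\rho_j}\pi^{-i}S_i^\times ,
\]
where $v(N\gamma)\ge0$ on $\OO_T$ and $v(N\gamma)=-2i$ on the $i$th piece. The definition
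of $Y_j$ fixes $v(N\gamma)$. So either $Y_j$ is a union of cosets of $U_0$, and
contributes $0$ to \eqref{eq:sum}, or $Y_j=U_i$ for some $i\ge1$. Thus $\hat g(\chi)$ is
the sum of $q^e\vol U_i/\vol U_j$ over the pairs of integers $(i,j)$ with $j\ge0$ and
\begin{equation}\label{eq:pairs}
  d=6j-4i+d_T+3e,\qquad i\le j+t',\qquad i\ge c,\qquad i\le3j+d_T .
\end{equation}

The condition $j\ge0$ follows from \eqref{eq:pairs}. If $e=0$, then $j\ge i\ge1$. If $e>0$,
then $d_T\le1$ and $3j\ge1-d_T$, so $j\ge0$, with equality only if $T$ is ramified. In
every case $S_i$ and $S_j$ are local rings with residue field of order $q$. Units make up
the same proportion of each, so $\vol U_i/\vol U_j=q^{j-i}$.

Put $k=j-i+t'$, so that the summand is $q^{t+k}$. The equation in \eqref{eq:pairs} becomes
$d'=6k+2i+d_T$. As $d'\equiv d_T\bmod2$, each integer $k$ comes from exactly one solution
$(i,j)$ of it. The three inequalities become, in order,
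\[
  k\ge0,\qquad 6k\le d'-d_L,\qquad 3k\le d'-3t' .
\]
Therefore
\[
  \hat g(\chi)=q^t\,\sigma\left(\min\left\{\floor{\frac{d'-d_L}{6}},\
  \floor{\frac{d'}3}-t'\right\}\right),
\]
which is $q^tg'(\chi)$ by Lemma \ref{lem:ram}, applied to $(d',t')$.
\end{proof}

\begin{lem}\label{lem:zero}
If $e=0$, then $\hat g(0)=g'(0)$.
\end{lem}

\begin{proof}
Here $t=t'=0$, $d'=d$, and $\rho_j=j$. Take $\chi$ trivial in \eqref{eq:sum} and substitute
$w=\pi^j\gamma$. We find that $\hat g(0)$ is the number of lattices $J=wS_j$ with
\[
  w\in S_j\qquad\text{and}\qquad d_T+2\bigl(v(Nw)+j\bigr)=d .
\]
The first condition says that $J\cdot J\subseteq J$, and $v(Nw)+j$ is the colength of $J$ in
$\OO_T$. The orders of $K\times T$ are exactly the lattices $\OO\cdot1\oplus(0\times J)$ with
$J\cdot J\subseteq J$. So we have counted the orders of exponent $d$ in $K\times T$, and their
number is $g'(0)$.
\end{proof}

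\subsection{The uncertainty principle}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $E=\hat g-q^tg'$. By Lemma \ref{lem:ramified}, $E$ is supported on $H^1_\ur(K,M')$. Its
transform is
\[
  \hat E=q^eg-q^t\widehat{g'}=-q^t\bigl(\widehat{g'}-q^{t'}g\bigr).
\]
By the same lemma with $g$ and $g'$ exchanged, $\hat E$ is supported on $H^1_\ur(K,M)$. Hence
$E$ is constant on the cosets of $H^1_\ur(K,M)^\perp$. By \eqref{eq:sizes}, each such coset has
\[
  q^e\,\size{H^1_\ur(K,M')}
\]
elements. Suppose that $E\ne0$. Then one of these cosets fits inside $H^1_\ur(K,M')$. This
forces $e=0$, and it forces $E$ to be nonzero on all of $H^1_\ur(K,M')$. In particular
$E(0)\ne0$, contrary to Lemma \ref{lem:zero}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{examp}
Take $K=\QQ_3$, $D=1$, $d=4$, and $t=0$, so that $d'=7$ and $t'=1$. Both cohomology groups have
order $9$. The split algebra $\QQ_3^3$ has four orders of exponent $4$, and each cyclic cubic
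field has one. Thus $g=1+3\cdot\one_{\{0\}}$, and $\hat g=1+3\cdot\one_{\{0\}}$ as well. On the
other side, the nonzero classes give totally ramified fields with $d_L=3$ or $5$, and Lemma
\ref{lem:ram} finds one $1$-traced order of exponent $7$ in each. The uncertainty principle
supplies the last value: $\QQ_3\times\QQ_3(\sqrt{-3})$ has four such orders. In the notation of
Lemma \ref{lem:zero}, they come from $J=3\sqrt{-3}\,S_0$ and from the three lattices $J=3uS_1$
with $u\in S_0^\times/S_1^\times$.
\end{examp}

\end{document}
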